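# On the complexity of alpha–beta pruning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A limit law is derived for the number of leaves read by alpha–beta pruning on a complete $d$-ary game tree of height $h$ with independent, identically and continuously distributed leaf values. Divided by $\rho^h$, where $\rho$ is Pearl's branching factor, this number converges in distribution and with all moments, at an exponential rate. This yields asymptotic equivalents for the mean and the variance. The limit has an infinitely differentiable density, and the exponents of both its tails are determined. The proof is a contraction argument for the complexity as a process indexed by the search window, and it gives a functional limit law in the uniform norm. As applications, joint limit laws with the algorithms SCOUT and SSS\* are obtained.

## 1. Introduction

Alpha–beta pruning is the standard procedure for computing the value of a two-person game with perfect information. Its classical probabilistic model is the complete $d$-ary tree of height $h$, $d\ge2$, whose leaves carry independent values with a common continuous distribution. A node at even depth takes the maximum of the values of its children, and a node at odd depth takes the minimum. The algorithm traverses the tree from left to right. It maintains a *window* of values that can still affect the root, and skips a node when this window is empty. We always mean the full algorithm, with deep cutoffs.

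The complexity $C_h$ is the number of leaves read. If $C_h(I)$ denotes the complexity for the initial window $I$, then, in suitable coordinates,

$$C_h(I)=\sum_{r=1}^d C^{(r)}_{h-1}(I_r),\qquad h\ge1. \tag{1}$$

Here the processes $C^{(r)}_{h-1}$ are independent copies of $C_{h-1}$ belonging to the subtrees of the root. The window $I_r$ depends on $I$ and on the values of the first $r-1$ subtrees.

The analysis of this model goes back to Fuller, Gaschnig and Gillogly [9] and to Knuth and Moore [11]. Baudet [5] gave an integral formula for the mean and a lower bound on its growth. Pearl [15] proved the matching upper bound, so that

$$\lim_{h\to\infty}(\mathbf E C_h)^{1/h}=\rho:=\frac{\xi}{1-\xi},\qquad \text{where }\xi\in(0,1),\quad \xi^d+\xi=1. \tag{2}$$

By a theorem of Tarsi [19], no algorithm has a smaller growth rate. The same rate is attained by Pearl's SCOUT [14] and, as shown by Roizen and Pearl [16], by Stockman's SSS\* [18].

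Less is known beyond the growth rate. Karp and Zhang [10] proved tail bounds for the evaluation of Boolean trees. Ali Khan and Neininger [3] found a limit law for randomized Boolean evaluation on a worst-case input. Zhang [20] studied the problem of the variance of $C_h$. He obtained its order for the weaker algorithm without deep cutoffs and for SCOUT, and an upper bound for the full algorithm. A limit law for the *value* of the root is due to Ali Khan, Devroye and Neininger [2]. The abstract [12] mentions a conjecture on the asymptotic distribution of $C_h$, without stating its form. To our knowledge, the literature contains neither a limit law for $C_h$ nor asymptotic equivalents for its mean and variance.

We settle these questions for every $d\ge2$. There are a nondegenerate random variable $W$, constants $c_d,\sigma_d>0$ and $\vartheta<1$ such that

$$\frac{C_h}{\rho^h}\xrightarrow{d}W,\qquad \mathbf EC_h=c_d\rho^h\bigl(1+O(\vartheta^h)\bigr),\qquad \operatorname{Var}C_h=\sigma_d^2\rho^{2h}\bigl(1+O(\vartheta^h)\bigr). \tag{3}$$

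The constant $c_d$ is an explicit series, and the law of $W$ is characterized by a fixed-point equation.

The proof belongs to the contraction method of Rösler [17]. A version of this method for processes, in which one matches the means and then contracts at order two, is given by Neininger and Sulzbach [13]. Their theorems require the coefficients of the recurrence to be independent of the copies. This fails in (1), since the value of a subtree is correlated with its cost. However, $I_r$ depends only on *earlier* subtrees. After centering, the summands in (1) are therefore martingale differences, and this is enough for a contraction.

In Section 2, trees of all heights are placed on one probability space and the mean is determined uniformly in the window. Section 3 contains the contraction argument and the main result, Theorem 9. In Section 4, we derive the tails and the smoothness of the limit, and extend the limit law to SCOUT and SSS\*.

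## 2. Random minimax trees

Throughout, $d\ge2$ is fixed. For $x\in[0,1]$ let

$$g(x)=(1-x)^d,\qquad f(x)=g^{-1}(x)=1-x^{1/d},\qquad R(x)=\sum_{j=0}^{d-1}(1-x)^j .$$

Powers of $f$ and $g$ denote iterates. Both maps are decreasing and fix $q:=1-\xi$. Since $xR(x)=1-g(x)$, we have $R(q)=\rho=\xi^{1-d}$. The inequality of arithmetic and geometric means gives $\rho>d\xi^{(d-1)/2}=d\rho^{-1/2}$. Hence $d^{2/3}<\rho<d$, and

$$\theta:=\max\{\sqrt d/\rho,\ \rho/d\}<1 .$$

The letter $\vartheta$ denotes an arbitrary number in $(\theta,1)$. Since it is arbitrary, polynomial factors in $h$ may be dropped from bounds of order $\vartheta^h$. The letters $c$ and $K$ denote positive constants, depending at most on $d$ and $\vartheta$, which may change from line to line.

### 2.1. Definition and basic properties

Nodes of the infinite $d$-ary tree are words $v$ over $\{1,\dots,d\}$. The depth of $v$ is $|v|$, and the root is $o$. We use the following stationary labelling, a recursive tree process in the sense of Aldous and Bandyopadhyay [1].

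**Lemma 1.** *There are random labels $(U_v)$ such that the labels at each depth are independent and uniform on $(0,1)$, and*

$$U_v=g\Bigl(\min_{1\le r\le d}U_{vr}\Bigr). \tag{4}$$

*The labelled subtrees rooted at a given depth are independent copies of the whole tree. Given $U_o=u$, a uniformly chosen child of the root has label $f(u)$, and the other children have independent labels uniform on $(f(u),1)$.*

*Proof.* If $M$ is the minimum of $d$ independent uniform variables, then $\mathbf P(g(M)\le t)=\mathbf P(M\ge f(t))=t$. Thus independent uniform labels at depth $n$ produce, through (4), independent uniform labels at each smaller depth. Kolmogorov's extension theorem gives the labelling. Down to any depth $n$, disjoint subtrees are functions of disjoint sets of labels at depth $n$, which proves the second assertion. The last assertion is the conditional law of independent uniform variables given their minimum. ∎

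Let $\mathbf P_u$ be the law obtained by starting from $U_o=u$ and applying the last rule of Lemma 1 recursively. Let $\mathcal U_k$ be the $\sigma$-field generated by the labels at depth at most $k$. Given $\mathcal U_k$, the subtrees rooted at the nodes $v$ of depth $k$ are independent with laws $\mathbf P_{U_v}$. A superscript $(v)$ indicates that a quantity is computed from the labelled subtree rooted at $v$.

Put $V_v=g^{|v|}(U_v)$. By (4), $V_v=\max_rV_{vr}$ at even depths and $V_v=\min_rV_{vr}$ at odd depths. Truncation at depth $h$ therefore gives the model of Section 1. The particular continuous leaf distribution is immaterial, because the algorithm only compares values.

Let $\Lambda(v)$ be the set of left siblings of the nodes on the path from $o$ to $v$, including those of $v$. Define

$$A_v=\max_{w\in\Lambda(v),\ |w|\text{ odd}}V_w,\qquad B_v=\min_{w\in\Lambda(v),\ |w|\text{ even}}V_w,\qquad J_v=(A_v,B_v).$$

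Here $\max\emptyset=-\infty$, $\min\emptyset=\infty$, and $J_v=\emptyset$ if $A_v\ge B_v$. After each child of a maximizing node, alpha–beta raises the lower end of its window to the value of that child, if this value is larger. At a minimizing node it lowers the upper end in the same way. This gives the standard criterion [5, 9]: *started with the window $(a,b)$, the algorithm visits $v$ if and only if $\max(a,A_v)<\min(b,B_v)$.*

Let $\mathcal I$ be the set of all subintervals of $[0,1]$, including points and the empty set, and put

$$C_h(I)=\#\{v:|v|=h,\ J_v\cap I\ne\emptyset\},\qquad I\in\mathcal I .$$

For an interval of positive length this is the complexity with initial window $I$, and $C_h=C_h([0,1])$. For fixed $t$, the number $C_h(\{t\})$ is almost surely the cost of the left-to-right Boolean test of whether $V_o>t$. Alpha–beta is also compared with the family of all such tests by Boige, Boumaza and Scherrer [7], in a model with finitely many values.

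For $t\in[0,1]$, the definitions give

$$t\in J_v\iff U_w>f^{|w|}(t)\quad\text{for all }w\in\Lambda(v). \tag{5}$$

Let $M_v$ be the least label of a left sibling of $v$, with $M_v=\infty$ for a first child.

**Lemma 2.** *The function $C_h(\cdot)$ is increasing under inclusion. For $k\le h$,*

$$C_h(I)=\sum_{|v|=k}C^{(v)}_{h-k}(I_v),\qquad I_v:=f^k(I\cap J_v). \tag{6}$$

*In particular, (1) holds with $I_r=f(I)\cap[0,M_r)$. Moreover, for $0\le a\le b\le1$,*

$$C_h([a,b])=C_h([0,b])+C_h([a,1])-C_h([0,1]). \tag{7}$$

*Proof.* Monotonicity is clear. By (5), $t\in J_{vw}$ if and only if $t\in J_v$ and $f^{|v|}(t)\in J_w^{(v)}$. This proves (6). An interval that meets $[0,1]$ meets at least one of $[0,b]$ and $[a,1]$. It meets both exactly when it meets $[a,b]$, which proves (7). ∎

### 2.2. The mean

Define, with empty products equal to one,

$$F_n(x)=\prod_{i=1}^nR(f^i(x)),\qquad G_n(x)=\prod_{i=1}^nR(g^i(x)).$$

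The next lemma is a form of Baudet's formula [5], adapted to our coordinates.

**Lemma 3.** *For $1\le k\le h$ let*

$$m_{k,h}(I)=\int_{f^k(I)}G_{k-1}(x)F_{h-k}(x)|R'(x)|\,dx .$$

*This is the expected number of nodes $v$ at depth $h$ for which $J_v$ is nonempty and has an endpoint $V_w\in I$ with $w\in\Lambda(v)$ and $|w|=k$. If $I\neq\emptyset$ has left endpoint $a$, then*

$$\mathbf EC_h(I)=F_h(a)+\sum_{k\le h,\ k\text{ odd}}m_{k,h}(I). \tag{8}$$

*Proof.* The nodes of $\Lambda(v)$ are roots of disjoint subtrees, so their labels are independent and uniform. Summing the probability of (5) over the letters of $v$ gives $\mathbf EC_h(\{t\})=F_h(t)$.

Now fix $w\in\Lambda(v)$ of depth $k$ and condition on $U_w=x$. Almost surely, $t=g^k(x)$ is an endpoint of a nonempty $J_v$ exactly when the inequalities in (5) hold for all other members of $\Lambda(v)$. Sum over $v$ and $w$. Depth $k$ contributes the factor $\sum_{r=2}^d(r-1)(1-x)^{r-2}=|R'(x)|$. The smaller depths contribute $G_{k-1}(x)$, and the larger depths contribute $F_{h-k}(x)$. This proves the first assertion.

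Finally, let $a\le b$ be the endpoints of $I$. The open interval $J_v$ meets $I$ in two mutually exclusive cases: either $a\in J_v$, or $J_v\ne\emptyset$ and $a\le A_v<b$. Finite left endpoints come from odd depths and have no atoms. This gives (8). ∎

**Lemma 4.** *There is a continuous function $F$ on $[0,1]$, positive on $(0,1)$ and with $F(q)=1$, such that*

$$\sup_{x\in[0,1]}|\rho^{-n}F_n(x)-F(x)|=O(\vartheta^n),\qquad \rho^{-n}\int_0^1G_n(x)\,dx=O(\vartheta^n).$$

*Proof.* Let $\ell(x)=\log(x/(1-x))$ and $\delta(x)=|\ell(x)-\ell(q)|$, with $\delta(0)=\delta(1)=\infty$. The derivative of $\ell\circ g\circ\ell^{-1}$ at $\ell(x)$ is

$$\frac{g'(x)\,x(1-x)}{g(x)(1-g(x))}=-\frac d{R(x)}. \tag{9}$$

Its modulus exceeds one. Thus $\delta$ increases along orbits of $g$, and $\delta(g(x))-\delta(x)$ is bounded below by a positive constant on $\{\varepsilon\le\delta<\infty\}$. Hence the number of points of an orbit in $\{\varepsilon<\delta<1/\varepsilon\}$ is bounded in terms of $\varepsilon$.

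Choose $\eta>1$ with $\eta^2\theta<\vartheta$. Then choose $\varepsilon$ so small that $R\le \eta\rho$ on $N=\{\delta\le\varepsilon\}$, and that $R(x)R(y)\le \eta^2d$ whenever $x,y\in\{\delta\ge1/\varepsilon\}$ lie on opposite sides of $q$. This is possible because $R(0)=d$ and $R(1)=1$. Orbits alternate between the two sides of $q$, so we obtain two facts.

(a) The product of $R/\rho$ over $j$ consecutive orbit points outside $N$ is at most $K(\eta\theta)^j$.

(b) On $N$, we have $\delta(f(x))\le \eta\theta\,\delta(x)$ by (9), and $R(x)/\rho=1+O(\delta(x))$.

Let $j\in[0,\infty]$ be the first time at which $f^j(x)\in N$. For $n\le j$, (a) gives $\rho^{-n}F_n(x)\le K(\eta\theta)^n$. For $n\ge j$, (b) gives

$$\rho^{-n}F_n(x)=\rho^{-j}F_j(x)\prod_{i=1}^{n-j}\bigl(1+O((\eta\theta)^i)\bigr).$$

In both cases $|\rho^{-n-1}F_{n+1}(x)-\rho^{-n}F_n(x)|\le K(\eta\theta)^n$, uniformly in $x$. This proves the first estimate and the continuity of $F$. For $0<x<1$ the time $j$ is finite, so $F(x)>0$. Also $F_n(q)=\rho^n$.

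For the second estimate, suppose that exactly $j$ of the points $g(x),\dots,g^n(x)$ lie in $N$. These are the first $j$ points, so $\rho^{-n}G_n(x)\le K\eta^j(\eta\theta)^{n-j}$. If $j\ge1$, then $x\in f^j(N)$, a set of length at most $K(\eta\theta)^j$. Summing over $j$ bounds the integral by $K(n+1)(\eta^2\theta)^n$. ∎

From now on let $X_h(I)=\rho^{-h}C_h(I)$. Set $\mu(\emptyset)=0$, and for $I\ne\emptyset$ with left endpoint $a$ set

$$\mu(I)=F(a)+\sum_{k\text{ odd}}\rho^{-k}\int_{f^k(I)}G_{k-1}(x)F(x)|R'(x)|\,dx. \tag{10}$$

**Proposition 5.** *We have $\sup_{I\in\mathcal I}|\mathbf EX_h(I)-\mu(I)|=O(\vartheta^h)$. Moreover, $\rho^{-h}m_{k,h}([0,1])\le K\vartheta^k$ for all $k\le h$.*

*Proof.* The second assertion follows directly from Lemma 4. By the same lemma, the $k$th term of the series (10) is $O(\vartheta^k)$. For $k\le h$ it differs from $\rho^{-h}m_{k,h}(I)$ by $O(\vartheta^k\vartheta^{h-k})$. By (8), the total error is $O(h\vartheta^h)$, uniformly in $I$. ∎

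## 3. The contraction method

For an integrable random variable $Y$, let $\tau(Y)$ be the least $s\in[0,\infty]$ such that

$$\mathbf Ee^{y(Y-\mathbf EY)}\le e^{s^2y^2/2}\qquad\text{for all }y\in\mathbb R .$$

We use the following standard properties of this sub-Gaussian seminorm; see [8]. It satisfies the triangle inequality. If $|Y|\le m$, then $\tau(Y)\le m$. Furthermore,

$$\mathbf P(|Y-\mathbf EY|>x\,\tau(Y))\le2e^{-x^2/2}, \tag{11}$$

so every $L_p$-norm of $Y-\mathbf EY$ with $p<\infty$ is at most a constant multiple of $\tau(Y)$.

Let $Z(I)$ be a jointly measurable function of the window and the labelled tree. Define

$$(TZ)(I)=\frac1\rho\sum_{r=1}^dZ^{(r)}(I_r).$$

By Lemma 2, $X_h=TX_{h-1}$. The contraction argument uses only three properties, all established in Section 2.

**(C1)** The subtrees of the root are independent copies of the tree, and $I_r$ is determined by $I$ and the first $r-1$ of them.

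**(C2)** $L:=d/\rho^2<1$.

**(C3)** $X_0$ is bounded, and the means $\mathbf EX_h(I)$ converge uniformly in $I$ with error $O(\vartheta^h)$, where $\sqrt L<\vartheta<1$.

**Lemma 6.** *If the right-hand side is finite, then*

$$\sup_I\tau(TZ(I))\le\sqrt L\,\sup_I\tau(Z(I))+\frac d\rho\sup_I|\mathbf EZ(I)|.$$

*Proof.* Write $z(I)=\mathbf EZ(I)$ and $s=\sup_I\tau(Z(I))$. Then

$$TZ(I)=\frac1\rho\sum_{r=1}^d\Delta_r+\frac1\rho\sum_{r=1}^dz(I_r),\qquad \Delta_r=Z^{(r)}(I_r)-z(I_r).$$

By (C1), given the first $r-1$ subtrees, $\Delta_r$ has mean zero and moment generating function at most $e^{s^2y^2/2}$. Conditioning successively for $r=d,\dots,1$ gives $\tau(\sum_r\Delta_r)\le\sqrt d\,s$. The second sum is bounded in modulus by $d\sup_I|z(I)|$. The triangle inequality completes the proof. ∎

Define $X(I)=\liminf_{h\to\infty}X_h(I)$.

**Proposition 7.** *For each $I$, the sequence $X_h(I)$ converges to $X(I)$ almost surely and in every $L_p$, $p<\infty$. We have $\mathbf EX(I)=\mu(I)$ and*

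$$\sup_I\tau\bigl(X_h(I)-X(I)\bigr)=O(\vartheta^h).$$

*Proof.* Put $s_h=\sup_I\tau(X_{h+1}(I)-X_h(I))$, which is finite because $0\le X_h\le(d/\rho)^h$. Since $T$ is linear, Lemma 6 and (C3) give $s_h\le\sqrt L\,s_{h-1}+K\vartheta^h$. As $\sqrt L<\vartheta$, it follows that

$$s_h=O(\vartheta^h). \tag{12}$$

Together with (C3), this shows that the increments $X_{h+1}(I)-X_h(I)$ have summable $L_p$-norms. Hence $X_h(I)$ converges almost surely and in $L_p$. For $n>h$ we have $\tau(X_n(I)-X_h(I))\le\sum_{j\ge h}s_j$. Fatou's lemma allows us to let $n\to\infty$. ∎

We next pass to the uniform norm. The device is to bound the distance between jumps from below and to pay a factor logarithmic in this distance. Such a bound plays the same role in [13, Theorem 9 and condition (C5)], following Barbour [4].

**Proposition 8.** *Almost surely, $\sup_{I\in\mathcal I}|X_h(I)-X(I)|=O(\vartheta^h)$.*

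*Proof.* Put $n=d^{h+1}$ and $\Gamma_h=\{g^{h+1}(j/n^4):0\le j\le n^4\}$. This grid contains $0$ and $1$. With probability at least $1-n^{-2}$, any two labels at depth $h+1$ differ by more than $n^{-4}$. In that case a grid point lies strictly between any two of the values $V_w$ with $|w|=h+1$.

Every finite $A_v$ or $B_v$ with $|v|\le h+1$ is one of these values. Thus $X_h([0,b])$ and $X_{h+1}([0,b])$ depend on $b$ only through the set of values smaller than $b$. The analogous statement holds for the windows $[a,1]$. On the event above, (7) therefore gives

$$\sup_I|X_{h+1}(I)-X_h(I)|\le3\max_{I\in\{[0,t],[t,1]\,:\,t\in\Gamma_h\}}|X_{h+1}(I)-X_h(I)| .$$

Here we used that closing an interval does not change $C_h(I)$.

The maximum has $e^{O(h)}$ terms. By (11), (12) and (C3), each term exceeds $Kh\vartheta^h$ with probability at most $2e^{-h^2}$. The Borel–Cantelli lemma shows that the left-hand side is almost surely $O(h\vartheta^h)$. Summing over $h$ proves the assertion. ∎

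In particular, (6) passes to the limit. Almost surely, for all $I$ and $k$,

$$X(I)=\rho^{-k}\sum_{|v|=k}X^{(v)}(I_v). \tag{13}$$

We can now state the main theorem.

**Theorem 9.** *Let $d\ge2$ and $\max\{\sqrt d/\rho,\rho/d\}<\vartheta<1$. In the coupling of Lemma 1, the processes $(\rho^{-h}C_h(I))_{I\in\mathcal I}$ converge to $X$ uniformly, almost surely. With $W=X([0,1])$, we have for every $1\le p<\infty$*

$$\|\rho^{-h}C_h-W\|_p=O(\vartheta^h).$$

*Consequently, (3) holds for every continuous leaf distribution, with $\sigma_d^2=\operatorname{Var}W>0$ and*

$$c_d=\sum_{k\text{ odd}}\rho^{-k}\int_0^1|R'(x)|\prod_{i=1}^{k-1}R(g^i(x))\prod_{i=1}^\infty\frac{R(f^i(x))}{\rho}\,dx\ \in(0,\infty).$$

*Proof.* Combine Propositions 5, 7 and 8. The formula for $c_d$ is (10), because $F_h(0)=d^{\lfloor h/2\rfloor}$ implies $F(0)=0$. That $W$ is not constant follows from Lemma 11(b) below, whose proof does not use this fact. ∎

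The limit is determined by its mean and its recursive equation.

**Proposition 10.** *Let $U$ be uniform on $(0,1)$. Let $(Y(I))_{I\in\mathcal I}$ be a jointly measurable process on the same space, with $\mathbf EY(I)=\mu(I)$ and $\sup_I\mathbf EY(I)^2<\infty$. Suppose that, for independent copies $(U_r,Y_r)$ of $(U,Y)$ and every $I$,*

$$(U,Y(I))\overset d=\Bigl(g\bigl(\min_rU_r\bigr),\ \frac1\rho\sum_{r=1}^dY_r\bigl(f(I)\cap[0,\min_{j<r}U_j)\bigr)\Bigr). \tag{14}$$

*Then $(U,Y(I))\overset d=(U_o,X(I))$ for every $I$. The pair $(U_o,X)$ satisfies these hypotheses.*

*Proof.* The last statement follows from (13) and Proposition 7.

For uniqueness, place independent copies $(U_v,Y_v)$ at depth $k$. Generate the labels below each $v$ according to $\mathbf P_{U_v}$, using independent randomness. Define $(U_v,Y_v)$ at smaller depths by the right-hand side of (14). Conditioning from left to right shows that the law of this right-hand side depends only on the laws of the pairs $(U,Y(I))$, $I\in\mathcal I$. By induction, $(U_v,Y_v(I))\overset d=(U,Y(I))$ for all $|v|\le k$.

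The differences $Y_v(I)-X^{(v)}(I)$ have mean zero. As in Lemma 6, the $d$ summands in their recursion are martingale differences, hence orthogonal. Each level therefore multiplies the supremum over $I$ of their second moments by at most $L$. Thus $\mathbf E(Y_o(I)-X(I))^2=O(L^k)$, and we let $k\to\infty$. ∎

## 4. Applications

We first use (13) to describe the law of $W$. The arguments follow the pattern known for limits of Galton–Watson processes; see Biggins and Bingham [6]. The additional ingredient needed here is uniformity in the label of the root. We then turn to other algorithms.

### 4.1. Tails of the limit

Put $W_*=X(\{q\})$. Then $\mathbf EW_*=F(q)=1$, and $W_*\le X(I)\le W$ whenever $q\in I$.

Call $v$ *high* if $U_v>q$, and *low* otherwise. Almost surely, a node is high exactly when it has a low child. Let $S_k=\{v:|v|=k,\ q\in J_v\}$. By (5), these are the nodes $v$ of depth $k$ for which all members of $\Lambda(v)$ are high. By (13),

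$$W_*=\rho^{-k}\sum_{v\in S_k}W_*^{(v)}. \tag{15}$$

A low node of $S_k$ has $d$ high children in $S_{k+1}$. A high node of $S_k$ has its first low child in $S_{k+1}$. Hence

$$|S_k|\ge d^{\lfloor k/2\rfloor}. \tag{16}$$

**Lemma 11.**

(a) *We have $\sup_{h,u}\mathbf E_uX_h([0,1])<\infty$ and $\sup_u\mathbf E_uW<\infty$.*

(b) *For every $x$ we have $\inf_u\mathbf P_u(W_*>x)>0$. Moreover, for all $k$,*

$$\mathbf P\bigl(W_*>c(d/\rho)^k,\ U_o>q\bigr)\ge e^{-Kd^k}. \tag{17}$$

*Proof.* (a) Let $e_h^+$ and $e_h^-$ be the suprema of $\mathbf E_uX_h([0,1])$ over $u\ge q$ and over $u\le q$. In (1), enlarge all windows to $[0,1]$.

If $u\ge q$, one child has a label at most $q$. The labels of the other children have densities at most $1/(1-q)$. Since the unconditional means are bounded, $e_h^+\le\rho^{-1}e_{h-1}^-+K$. If $u\le q$, all children have labels at least $q$, so $e_h^-\le(d/\rho)e_{h-1}^+$. Hence $e_h^+\le Le_{h-2}^++K$, and both sequences are bounded. Fatou's lemma gives the bound for $W$.

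(b) The first child is always visited, so $W_*\ge W_*^{(1)}/\rho$. If $u\ge q$, the law of $U_1$ under $\mathbf P_u$ dominates one half of Lebesgue measure on $(q,1)$. If $u<q$, then $U_1>q$, and this observation applies to the first subtree. Thus, for all $u$ and $x\ge0$,

$$\mathbf P_u(W_*>x)\ge\tfrac12\mathbf P(W_*>\rho^2x,\ U_o>q). \tag{18}$$

Suppose that $W_*$ vanished almost surely on $\{U_o>q\}$. All children of a low root are high, so (15) would give $W_*=0$ almost surely. This contradicts $\mathbf EW_*=1$. By (18), there are therefore $c_0,p_0>0$ with

$$\mathbf P_u(W_*>c_0)\ge p_0\quad\text{for all }u. \tag{19}$$

Now prescribe types down to depth $k$. The root is high, the first $d-1$ children of each node are high, and the last child has the type opposite to that of its parent. This prescription is consistent, and it is forced by its restriction to depth $k$. Since $q<1/2$, it has probability at least $q^{d^k}$. When it occurs, $|S_k|=d^k$. Given $\mathcal U_k$, all $d^k$ variables $W_*^{(v)}$ in (15) exceed $c_0$ with probability at least $p_0^{d^k}$. This proves (17). The first assertion follows from (17) and (18). ∎

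**Theorem 12.** *Let*

$$\gamma_+=\frac{\log d}{\log(d/\rho)},\qquad\gamma_-=\frac{\log d}{\log(\rho^2/d)} .$$

*For all sufficiently large $x$,*

$$e^{-Kx^{\gamma_+}}\le\mathbf P(W>x)\le e^{-cx^{\gamma_+}},\qquad e^{-Kx^{\gamma_-}}\le\mathbf P(W<1/x)\le e^{-cx^{\gamma_-}}.$$

*The upper bound on the right tail also holds for $C_h/\rho^h$, uniformly in $h$.*

For $d=2$, $\rho$ is the golden ratio, $\gamma_+=3.27\ldots$ and $\gamma_-=2.57\ldots$.

*Proof.* By monotonicity, it suffices to prove each bound along a geometrically growing sequence of values of $x$. Note that $d^k=(d/\rho)^{k\gamma_+}$ and $d^{k/2}=(\rho/\sqrt d)^{k\gamma_-}$.

*Right tail.* The lower bound follows from (17). By Propositions 5 and 7, $K_0:=\sup_h\log\mathbf Ee^{X_h([0,1])}$ is finite. For $k\le h$, (6) bounds $\rho^kX_h([0,1])$ by a sum of $d^k$ independent copies of $X_{h-k}([0,1])$. The exponential Markov inequality gives

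$$\mathbf P\bigl(X_h([0,1])>(K_0+1)(d/\rho)^k\bigr)\le e^{-d^k}.$$

For $k>h$ this probability is zero. Letting $h\to\infty$ gives the same bound for $W$.

*Left tail, upper bound.* Put $n=d^{\lfloor k/2\rfloor}$ and condition on $\mathcal U_k$. By (15), (16), (19) and the Chernoff bound for the binomial distribution,

$$\mathbf P\bigl(W<\tfrac12c_0p_0\,n\rho^{-k}\bigr)\le e^{-p_0n/8}.$$

*Left tail, lower bound.* We use the critical nodes of Knuth and Moore [11], which are defined as follows.

- The root is of kind 1.
- A node of kind 1 has a first child of kind 1, and its other children are of kind 2.
- A node of kind 2 has a first child of kind 3, and its other children are not critical.
- All children of a node of kind 3 are of kind 2.

There are $d^{\lceil j/2\rceil}+d^{\lfloor j/2\rfloor}-1$ critical nodes at depth $j$. Their total number $n$ at depths at most $k$ is thus of order $d^{k/2}$.

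Let $E$ be the event that, at every node of kind 1 or 2 of depth less than $k$, the first child has the least label among the children. By Lemma 1, $\mathbf P(E)\ge d^{-n}$. Start with $I=[0,1]$ and recall that

$$I_{vr}=f(I_v)\cap[0,M_{vr}),\qquad f(U_v)=\min_rU_{vr}.$$

On $E$, induction down to depth $k$ shows that $I_v\subset[0,U_v]$ for nodes of kind 2, that $I_v\subset[U_v,1]$ for nodes of kind 3, and that $I_v=\emptyset$ for noncritical nodes.

By (13), on $E$ we therefore have $\rho^kW\le\Sigma$, where $\Sigma$ is the sum of $W^{(v)}$ over the critical nodes at depth $k$. This is a sum of at most $n$ independent copies of $W$, so

$$\mathbf P\bigl(\Sigma>(K_0+\log(2d))n\bigr)\le(2d)^{-n}\le\tfrac12\mathbf P(E).$$

It follows that $\mathbf P(W\le Kn\rho^{-k})\ge\frac12d^{-n}$. ∎

### 4.2. Smoothness of the limit

**Theorem 13.** *For all sufficiently large $|s|$,*

$$|\mathbf Ee^{isW}|\le\exp\bigl(-c|s|^{\log d/(2\log\rho)}\bigr).$$

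*Hence $W$ has a bounded, infinitely differentiable density. Moreover,*

$$\sup_x\bigl|\mathbf P(C_h\le x\rho^h)-\mathbf P(W\le x)\bigr|=O(\vartheta^h).$$

*Proof.* By Lemma 11, $b_1:=2\sup_u\mathbf E_uW$ is finite and $p_1:=\inf_u\mathbf P_u(W_*>b_1+1)$ is positive. Choose $b_2$ such that $\mathbf P_u(W>b_2)\le p_1/2$ for all $u$. For every $u$ and every window $I\ni q$,

$$\mathbf P_u(X(I)\le b_1)\ge\tfrac12,\qquad\mathbf P_u(b_1+1<X(I)\le b_2)\ge\tfrac12p_1 .$$

Two independent copies $Y,Y'$ of $X(I)$ under $\mathbf P_u$ thus satisfy $1\le|Y-Y'|\le b_2$ with probability at least $p_1/4$. For $|y|\le\pi/b_2$, this gives

$$1-|\mathbf E_ue^{iyX(I)}|^2=\mathbf E\bigl[1-\cos(y(Y-Y'))\bigr]\ge\tfrac14p_1(1-\cos y).$$

So $|\mathbf E_ue^{iyX(I)}|\le e^{-c}$ for $\pi/(\rho b_2)\le|y|\le\pi/b_2$, uniformly in $u$ and $I\ni q$.

For large $|s|$, choose $k$ such that $y=s\rho^{-k}$ lies in this range. Apply (13) with $I=[0,1]$. Given $\mathcal U_k$, the windows $I_v$ are fixed and the summands are independent. By (16), at least $d^{\lfloor k/2\rfloor}$ of the windows contain $q$. Therefore $|\mathbf Ee^{isW}|\le\exp(-cd^{\lfloor k/2\rfloor})$, which is the stated bound. Fourier inversion gives the density.

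Since the density is bounded, the distance between the distribution functions is at most $K\varepsilon+\mathbf P(|\rho^{-h}C_h-W|>\varepsilon)$ for every $\varepsilon>0$. Take $\varepsilon=Kh\vartheta^h$ and use (11) with Propositions 5 and 7. ∎

### 4.3. SCOUT and SSS\*

SCOUT [14] evaluates the first child of a node recursively. For each later child it runs the Boolean test against the best value found so far. It evaluates that child recursively only if the test shows an improvement. Let $C_h^{\rm sc}$ be the number of leaf inspections, counted with multiplicity.

Let $C_h^{\rm ss}$ be the number of leaves read by SSS\* [18], with ties in its priority list resolved from left to right. We use the criterion of Roizen and Pearl [16] in the following form.

> SSS\* reads a leaf $v$ if and only if $A_v<B_v$ and, in addition, $V_y<B_v$ for every right sibling $y$ of a node on the path to $v$ such that $|y|$ is odd and smaller than the depth at which the minimum $B_v$ is attained. If $B_v=\infty$, the additional condition is void.

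**Theorem 14.** *In the coupling of Lemma 1,*

$$\rho^{-h}(C_h,\ C_h^{\rm sc},\ C_h^{\rm ss})\longrightarrow(W,\ W^{\rm sc},\ W^{\rm ss})\qquad\text{in }L_1,$$

*where $0<\mathbf EW^{\rm sc}<\infty$ and $0<\mathbf EW^{\rm ss}<\mathbf EW$. In particular, $\mathbf EC_h^{\rm sc}/\mathbf EC_h$ has a limit in $(0,\infty)$, and $\mathbf EC_h^{\rm ss}/\mathbf EC_h$ has a limit in $(0,1)$.*

*Proof.* We show that both normalized costs have the form

$$\varepsilon_h+\sum_{k=1}^h\rho^{-k}\sum_{z\in\mathcal Y_k}X^{(z)}_{h-k}(\{M_z\}). \tag{20}$$

Here $\varepsilon_h\to0$ in $L_1$, and $\mathcal Y_k$ is a random set of nodes at depth $k$ that contains no first child and does not depend on $h$. The mean of the $k$th term will decay geometrically in $k$, uniformly in $h$.

This implies convergence. Indeed, $M_z$ is independent of the subtree rooted at $z$, so by Propositions 5 and 7 each fixed term converges in $L_1$. The geometric bound controls the remaining terms.

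*SCOUT.* Let $\mathcal E_k$ be the set of nodes at depth $k$ that are evaluated recursively. A child $z$ of such a node is evaluated exactly when $U_z<M_z$. Given $\mathcal U_k$, the labels of the children of a node at depth $k$ are in uniformly random order. Hence $\mathbf E|\mathcal E_k|=H_d^k$, where $H_d=\sum_{j\le d}1/j$. Induction on $d$ gives $H_d\le d^{2/3}$, so $H_d<\rho$.

Now (20) holds with $\varepsilon_h=\rho^{-h}|\mathcal E_h|$ and with $\mathcal Y_k$ the set of children of nodes of $\mathcal E_{k-1}$ other than first children. Conditioning on $\mathcal U_k$ and using Lemma 11(a), we see that the $k$th term has mean $O((H_d/\rho)^k)$. The node $z=2$ contributes $\rho^{-1}\mathbf EF(U_1)>0$ to the mean of the limit.

*SSS\*.* There are $d^{\lceil h/2\rceil}=o(\rho^h)$ leaves with $B_v=\infty$. For any other leaf $v$ read by alpha–beta, let $z$ be the first node on its path with $B_z=B_v$. Its depth $k$ is even, and it belongs to

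$$\mathcal Z_k=\{z:|z|=k,\ A_z<B_z<B_{z^-}\},$$

where $z^-$ is the parent of $z$. For $z\in\mathcal Z_k$ we have $B_z=g^k(M_z)$. By (5), almost surely the leaves $v=zw$ assigned to $z$ are exactly those with $M_z\in J_w^{(z)}$.

Thus alpha–beta itself has the form (20), with $\mathcal Y_k=\mathcal Z_k$ for even $k$ and $\mathcal Y_k=\emptyset$ for odd $k$. By Lemma 3 and Proposition 5, the $k$th term for even $k$ has mean $\rho^{-h}m_{k,h}([0,1])=O(\vartheta^k)$. The additional condition of Roizen and Pearl depends on $v$ only through $z$. Hence SSS\* has the form (20) with subsets of the $\mathcal Z_k$, and the same bound applies.

Finally, the node $z=12$ always belongs to $\mathcal Z_2$. It is retained by SSS\* exactly when $V_2,\dots,V_d<V_{11}$. This event has probability strictly between zero and one. The event and $M_z$ are determined by labels outside the subtree rooted at $z$, and $\mathbf EX(\{t\})=F(t)>0$ for $0<t<1$. Therefore both $\mathbf EW^{\rm ss}$ and $\mathbf E(W-W^{\rm ss})$ are positive. ∎

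## References

[1] Aldous, D. J. and Bandyopadhyay, A. (2005). A survey of max-type recursive distributional equations. *Ann. Appl. Probab.* **15** 1047–1110.

[2] Ali Khan, T., Devroye, L. and Neininger, R. (2005). A limit law for the root value of minimax trees. *Electron. Commun. Probab.* **10** 273–281.

[3] Ali Khan, T. and Neininger, R. (2004). Probabilistic analysis for randomized game tree evaluation. In *Mathematics and Computer Science III* 163–174. Birkhäuser, Basel.

[4] Barbour, A. D. (1990). Stein's method for diffusion approximations. *Probab. Theory Related Fields* **84** 297–322.

[5] Baudet, G. M. (1978). On the branching factor of the alpha-beta pruning algorithm. *Artificial Intelligence* **10** 173–199.

[6] Biggins, J. D. and Bingham, N. H. (1993). Large deviations in the supercritical branching process. *Adv. in Appl. Probab.* **25** 757–772.

[7] Boige, R., Boumaza, A. and Scherrer, B. (2025). AlphaBeta is not as good as you think: A simple class of synthetic games for a better analysis of deterministic game-solving algorithms. arXiv:2506.21996.

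[8] Buldygin, V. V. and Kozachenko, Yu. V. (2000). *Metric Characterization of Random Variables and Random Processes*. Amer. Math. Soc., Providence, RI.

[9] Fuller, S. H., Gaschnig, J. G. and Gillogly, J. J. (1973). Analysis of the alpha-beta pruning algorithm. Technical report, Carnegie-Mellon Univ.

[10] Karp, R. M. and Zhang, Y. (1995). Bounded branching process and AND/OR tree evaluation. *Random Structures Algorithms* **7** 97–116.

[11] Knuth, D. E. and Moore, R. W. (1975). An analysis of alpha-beta pruning. *Artificial Intelligence* **6** 293–326.

[12] Neininger, R. (2006). Probabilistic analysis of game tree evaluation. Abstract, DMV-Jahrestagung, Minisymposium 19.

[13] Neininger, R. and Sulzbach, H. (2015). On a functional contraction method. *Ann. Probab.* **43** 1777–1822.

[14] Pearl, J. (1980). Asymptotic properties of minimax trees and game-searching procedures. *Artificial Intelligence* **14** 113–138.

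[15] Pearl, J. (1982). The solution for the branching factor of the alpha-beta pruning algorithm and its optimality. *Comm. ACM* **25** 559–564.

[16] Roizen, I. and Pearl, J. (1983). A minimax algorithm better than alpha-beta? Yes and no. *Artificial Intelligence* **21** 199–220.

[17] Rösler, U. (1991). A limit theorem for "Quicksort". *RAIRO Inform. Théor. Appl.* **25** 85–100.

[18] Stockman, G. C. (1979). A minimax algorithm better than alpha-beta? *Artificial Intelligence* **12** 179–196.

[19] Tarsi, M. (1983). Optimal search on some game trees. *J. ACM* **30** 389–396.

[20] Zhang, Y. (1998). The variance of two game tree algorithms. *J. Algorithms* **28** 21–39.
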